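\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ex}{ex}

\title{Complete pinned distance sets\\ in the ring of integers modulo $p^{\ell}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^{\ell}$ be a power of an odd prime. We prove that if $d\ge 3$ is odd, then every set $E\subset \Z_q^d$ of density at least $Cp^{-(d-1)/2}$ contains a single point whose distances to $E$ fill all of $\Z_q$. The density is optimal up to the absolute constant $C$. In even dimensions $d\ge4$, the same density gives a point that determines all units outside $O(\sqrt p)$ residue classes modulo $p$, and a further factor of $p^{1/6}$ gives all units.
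\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Distance sets}
The Erd\H os--Falconer problem asks how large a set must be in order to determine many distances, or all of them. We consider it over $\Z_q=\Z/q\Z$, where $q=p^\ell$ and $p$ is an odd prime. For $E\subset\Z_q^d$, $d\ge2$, put
\[
\Delta(E)=\{\|x-y\|:x,y\in E\},\qquad \|x\|=x_1^2+\dots+x_d^2 .
\]
We measure $E$ by its density $\delta=|E|/q^d$ and by the number $K=\delta p^{\frac{d-1}{2}}$, so that
\begin{equation}\label{eq:K}
|E|=K\,q^{\frac{(2\ell-1)d}{2\ell}+\frac1{2\ell}}.
\end{equation}
The notation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$. In particular, no constant in this paper depends on $p$, $\ell$ or $d$.

For $\ell=1$, Iosevich and Rudnev \cite{IR07} proved that all distances occur once $K$ exceeds a constant. Hart, Iosevich, Koh and Rudnev \cite{HIKR} showed that this is sharp in odd dimensions. For general $\ell$, Covert, Iosevich and Pakianathan \cite{CIP} proved that $\Delta(E)$ contains the group of units $\Z_q^\times$ once $K$ is large compared with $\ell(\ell+1)$. Lichtin \cite{Lichtin} removed the factor $\ell(\ell+1)$, and Pham and Xue \cite{PX} found a simpler and more general proof.

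In even dimensions, smaller sets suffice if only a positive proportion of the distances is required. See \cite{PX} for $\Z_q$, and the recent solution of this problem over prime fields by Pham, Shen, Tran and Xue \cite{PSTX}.

\subsection{Pinned distance sets}
In the theorems above, both endpoints may change with the distance. It is harder to obtain the distances from one point, that is, to study
\[
\Delta_x(E)=\{\|x-y\|:y\in E\}.
\]
Let $\ell=1$. If $K$ is a large constant, then $\Delta_x(E)$ covers a positive proportion of $\F_p$ for some $x\in E$, by Chapman, Erdo\u gan, Hart, Iosevich and Koh \cite{CEHIK}. The proportion tends to one as $K\to\infty$, by Cilleruelo, Iosevich, Lund, Roche-Newton and Rudnev \cite{CILRR}. In even dimensions these two conclusions are known for smaller sets; see \cite{MPPRS}, \cite{PSX} and \cite{PX26}.

These results allow every pin to miss many distances. To obtain \emph{every} distance from one pin, the point--sphere incidence bound of \cite{CILRR} needs $|E|\ge Cp^{\frac{d+2}2}$, that is, $K\ge C\sqrt p$. This is the exponent that Peres and Schlag \cite{PS} obtained for intervals in Euclidean pinned distance sets. We know of no better condition in the literature, for $\F_p$ or for $\Z_q$.

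\subsection{The focus of this article}
We show that in odd dimensions the factor $\sqrt p$ can be removed entirely. Thus the hypothesis of \cite{CIP}, even without the factor $\ell(\ell+1)$, yields all units and all nonunits from one pin. Below, $K$ is always defined by \eqref{eq:K}.

\begin{theorem}\label{Thm:odd}
There is an absolute constant $C\ge2$ with the following property. Let $d\ge3$ be odd, and let $E\subset\Z_q^d$ satisfy $K\ge C$. Then
\[
\big|\{x\in\Z_q^d:\Delta_x(E)\ne\Z_q\}\big|\le \frac{C}{K^2}\,|E|.
\]
In particular, $\Delta_x(E)=\Z_q$ for at least half of the points $x\in E$.
\end{theorem}

\begin{theorem}\label{Thm:even}
There is an absolute constant $C\ge 2$ with the following property. Let $d\ge4$ be even, or let $d=2$ and $\ell=1$. Let $E\subset\Z_q^d$ satisfy $K\ge C$. Then for all but at most $|E|/2$ points $x\in\Z_q^d$, the units missing from $\Delta_x(E)$ lie in at most $C\sqrt p/K^3$ residue classes modulo $p$. In particular, if $K\ge Cp^{1/6}$, then
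\[
\Delta_x(E)\supset\Z_q^\times
\]
for at least half of the points $x\in E$.
\end{theorem}

For $\ell=1$, the exponent $\frac d2+1$ for all nonzero distances from one pin therefore becomes $\frac d2+\frac12$ when $d$ is odd and $\frac d2+\frac23$ when $d$ is even. The next theorem gives limits on further improvement. Part (i) is known (compare \cite{HIKR}, \cite{PX}).

\begin{theorem}\label{Thm:examples}
There is an absolute constant $c>0$ such that the following hold for all sufficiently large $p$ and all $\ell\ge1$.
\begin{enumerate}
\item[(i)] If $d\ge3$ is odd, there is a set $E$ with $K=1$ for which $\Delta(E)$ omits half of the units.
\item[(ii)] If $d\ge2$ and $1\le K_0\le p^{\frac{d-1}2}$, there is a set $E$ with $cK_0\le K\le K_0$ such that $\Delta_x(E)\not\supset\Z_q^\times$ for at least $c|E|/K^2$ points $x\in\Z_q^d$.
\item[(iii)] If $d\ge3$ is odd, there is a set $E$ with $K\ge c\sqrt p$ such that $\{x\cdot y:y\in E\}\not\supset\Z_q^\times$ for every $x\in E$.
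\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and (ii), both the hypothesis and the exceptional set bound of Theorem \ref{Thm:odd} are optimal up to constants. By (iii), the dot product theorem of \cite{CIP} has no such strengthening, although its exponent is the same as that of the distance theorem. In even dimensions our result is less complete. We do not know whether the factor $p^{1/6}$ is needed, and we do not treat $d=2$ with $\ell\ge2$.
\end{remark}

The proofs have three steps. We first pass from $\Z_q$ to $\F_p$ by sorting characters according to their valuation, as in \cite{CIP} and \cite{PX}. We then pass to dimension three or two using a random totally isotropic subspace. This is a weighted version of the extraction argument of Pham, Shen and Xue \cite{PSX}.

The main step is to count the spheres that carry too little of $E$. We convert spheres into lines of $\PP^3$, which in dimension three is Lie's classical line--sphere correspondence, and apply the polynomial method. We use the degree reduction of Guth and Katz \cite{GK}, the method of multiplicities \cite{DKSS}, \cite{LSW}, and the Frobenius derivative of St\"ohr and Voloch \cite{SV}, \cite{Voloch}. The fact that over a prime field only planes prevent many lines from covering many points is due to Ellenberg and Hablicsek \cite{EH} and Koll\'ar \cite{Kollar}.

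\subsubsection{Fourier analysis and quadratic spaces}
We write $\Av$ for averages and $\chi_k(a)=\exp(2\pi i a/p^k)$. For a function $u$ on $\Z_{p^k}^d$ we put $\widehat u(\xi)=\Av_x u(x)\chi_k(-x\cdot\xi)$, so that $\Av|u|^2=\sum_\xi|\widehat u(\xi)|^2$.

A \emph{quadratic space} is an $\F_p$-vector space $V$ of dimension $d\ge2$ with a nondegenerate quadratic form $Q$. Put $S_t=\{z\in V\setminus\{0\}:Q(z)=t\}$. The classical formulas for $|S_t|$ (see \cite[Chapter 6]{LN}) give
\begin{equation}\label{eq:size}
|S_t|\ge\tfrac23p^{d-1}\qquad\text{if } t\ne0 \text{ or } d\ge4 .
\end{equation}
By Witt's theorem the orthogonal group is transitive on each $S_t$. Totally isotropic subspaces $W$ exist in every dimension $j<d/2$, and $Q$ induces a nondegenerate form on $W^\perp/W$. In dimension three there is only one form, up to equivalence and multiplication by a scalar. In dimension two there are two forms up to equivalence, the norm forms of $\F_{p^2}$ and of $\F_p\times\F_p$.

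For $f:V\to[0,\infty)$ and $t\ne0$, let
\[
A_tf(x)=\Av_{z\in S_t}f(x+z).
\]
We identify the sphere $x+S_t$ with the pair $(x,t)\in V\times\F_p^\times$, and call it \emph{poor} for $f$ if $A_tf(x)\le\frac1{20}\Av f$.

\section{Proof of the Odd-Dimensional Result (Theorem \ref{Thm:odd})}

The argument rests on three lemmas, which are proved in Section \ref{Sec:prelim}. For $0\le k\le\ell$, $x\in\Z_q^d$ and $t\in\Z_q$, define the normalized incidence function
\[
\nu_k(x,t)=p^kq^{-d}\,\big|\{y\in E:\|x-y\|\equiv t \pmod{p^k}\}\big|.
\]
Then $\nu_0=\delta$, and $t\in\Delta_x(E)$ if and only if $\nu_\ell(x,t)>0$.

\begin{lemma}\label{Lem:lift}
Suppose that $d\ge3$ or $\ell=1$. For $k=0,1$,
\begin{equation}\label{eq:lift}
\Av_x\max_{t\in\Z_q}|\nu_\ell(x,t)-\nu_k(x,t)|^2\le 6p^{-(k+1)(d-2)}\delta .
\end{equation}
If $d$ is odd, then also $\Av_x|\nu_1(x,0)-\delta|^2\le p^{1-d}\delta$.
\end{lemma}

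Next write $d=2j+e$ with $e\in\{2,3\}$, and let $f:\F_p^d\to[0,1]$ have mean $\delta>0$. Choose a point $x\in\F_p^d$ and a totally isotropic subspace $W$ of dimension $j$, uniformly and independently. The \emph{slice} $\Lambda=(x+W^\perp)/W$ is an affine copy of the $e$-dimensional quadratic space $W^\perp/W$. Averaging $f$ over cosets of $W$ gives a function $f_\Lambda$ on $\Lambda$. Let $\mu_\Lambda$ be its mean, $\sigma_\Lambda^2$ its variance, and $n_\Lambda$ the number of its poor spheres.

Given $\Theta>0$, call $\Lambda$ \emph{regular} if $\mu_\Lambda\ge\delta/2$ and $\sigma_\Lambda^2\le\Theta\delta^2$. For an integer $k\ge1$, put
\[
\iota=\Pr(\Lambda\text{ is not regular}),\qquad
\rho=\frac{2}{kp^e}\,\Av\big[n_\Lambda 1_{\Lambda\text{ regular}}\big].
\]
Let $X_k$ be the set of $x\in\F_p^d$ such that $A_tf(x)\le\delta/160$ for at least $k$ values of $t\in\F_p^\times$.

\begin{lemma}\label{Lem:slice}
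We have
\[
\Av\sigma_\Lambda^2\le3p^{-j}\delta,\qquad
\iota\le\frac{3}{p^j\delta}\Big(4p^{1-e}+\frac1\Theta\Big).
\]
If $\iota+\rho\le\frac14$, then $p^{-d}|X_k|\le96\,p^{-j}(p^{1-e}\iota+\rho)$.
\end{lemma}

\begin{lemma}\label{Lem:three}
There is an absolute constant $c_0>0$ such that the following holds for all sufficiently large $p$. Let $f\ge0$ be a function on a quadratic space of dimension three, with mean $\mu>0$ and variance $\sigma^2\le c_0p\mu^2$. Then the number of poor spheres is $\lesssim p\sigma^2/\mu^2$.
\end{lemma}

We now prove Theorem \ref{Thm:odd}. By \eqref{eq:lift} with $k=0$ and Chebyshev's inequality,
\begin{equation}\label{eq:trivial}
q^{-d}\big|\{x:\Delta_x(E)\ne\Z_q\}\big|\le \frac{6p^{2-d}}{\delta}=\frac{6p\,\delta}{K^2}.
\end{equation}
This proves the theorem for bounded $p$, so we may assume that $p$ is large.

For $y\in\F_p^d$, let $f(y)$ be the proportion of the lifts of $y$ to $\Z_q^d$ that belong to $E$. Then $f$ has mean $\delta$. Reducing $x$ and $t$ modulo $p$ where necessary, we have by \eqref{eq:size}
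\begin{equation}\label{eq:nu1}
\nu_1(x,t)=p^{1-d}|S_t|\,A_tf(x)\ge\tfrac23A_tf(x)\qquad(t\in\Z_q^\times).
\end{equation}
Apply Lemma \ref{Lem:slice} with $e=3$, $k=1$ and $\Theta=c_0p/4$. Since $p^j\delta=K/p$, we get $\iota\lesssim1/K$. Every regular slice satisfies the hypothesis of Lemma \ref{Lem:three}, so
\[
\rho\lesssim p^{-3}\cdot p\,\delta^{-2}\,\Av\sigma_\Lambda^2\lesssim\frac1{pK}.
\]
Hence $\iota+\rho\le\frac14$ if $C$ is large, and $X_1$ has density $\lesssim p^{-j-1}/K=\delta/K^2$.

If $x$ does not reduce to a point of $X_1$, then $\nu_1(x,t)\ge\delta/240$ for all units $t$. For nonunits $t$ we have $\nu_1(x,t)=\nu_1(x,0)$. By Lemma \ref{Lem:lift}, this is at least $\delta/2$ outside a set of density $4p^{1-d}/\delta=4\delta/K^2$. Finally, \eqref{eq:lift} with $k=1$ gives
\begin{equation}\label{eq:high}
q^{-d}\Big|\Big\{x:\max_t|\nu_\ell(x,t)-\nu_1(x,t)|\ge\frac{\delta}{240}\Big\}\Big|
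\lesssim\frac{p^{4-2d}}{\delta}=p^{3-d}\,\frac{\delta}{K^2}.
\end{equation}
The three exceptional sets have total density $\lesssim\delta/K^2$. Outside them $\nu_\ell(x,t)>0$ for every $t\in\Z_q$. \qed

\section{Proof of the Even-Dimensional Result (Theorem \ref{Thm:even})}

The following planar lemma replaces Lemma \ref{Lem:three}. It is also proved in Section \ref{Sec:prelim}.

\begin{lemma}\label{Lem:two}
There is an absolute constant $c_1>0$ such that the following holds for all sufficiently large $p$. Let $f\ge0$ be a function on a quadratic space of dimension two, with mean $\mu>0$ and $\Av f^2\le M\mu^2$, where $M\le c_1\sqrt p$. Then the number of poor circles is $\lesssim pM^2$.
\end{lemma}

By \eqref{eq:trivial} we may again assume that $p$ is large. Define $f$ as before, and apply Lemma \ref{Lem:slice} with
\[
e=2,\qquad \Theta=24\sqrt p/K,\qquad k=\lfloor C\sqrt p/K^3\rfloor+1 .
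\]
Now $p^j\delta=K/\sqrt p$, so $\iota\le\frac18+\frac{12}{K\sqrt p}$. On a regular slice $\Av f_\Lambda^2\le M\mu_\Lambda^2$ with $M=1+4\Theta$, and $M\le c_1\sqrt p$ because $p$ and $K$ are large. Lemma \ref{Lem:two} gives
\[
\rho\lesssim\frac{M^2}{kp}\lesssim\frac1p+\frac1{kK^2}.
\]
Thus $\iota+\rho\le\frac14$, and
\[
p^{-d}|X_k|\lesssim p^{-j}\Big(\frac1p+\frac1{kK^2}\Big)
=\delta\Big(\frac1{K\sqrt p}+\frac{\sqrt p}{kK^3}\Big)\le\frac{2\delta}C .
\]
The set in \eqref{eq:high} has density $\lesssim\delta/C^2$ if $d\ge4$, and it is empty if $\ell=1$. For large $C$, this set and the preimage of $X_k$ together have at most $|E|/2$ points.

Let $x$ be any other point. At most $k-1\le C\sqrt p/K^3$ nonzero classes $t$ modulo $p$ satisfy $A_tf(x)\le\delta/160$. For every unit $t$ outside these classes, \eqref{eq:nu1} gives $\nu_1(x,t)\ge\delta/240$, and so $\nu_\ell(x,t)>0$. \qed

\subsection{Sharpness results (Proof of Theorem \ref{Thm:examples})}
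Taking the preimage of a set under $\Z_q^d\to\F_p^d$ preserves $K$ and the asserted properties, so let $\ell=1$. The use of short intervals in (ii) and (iii) follows Mubayi and Williford \cite{MW}.

(i) Take $E=W^\perp$, with $W$ totally isotropic of dimension $\frac{d-1}2$. On $E$ the form $\|\cdot\|$ is a constant multiple of the square of a linear form.

(ii) Write $K_0p^{\frac{d+1}2}=Jp^{a+1}$, with $1\le J\le p$ and an integer $0\le a\le d-2$. Put $b=d-2-a$. In $\F_p^3\times\F_p^a\times\F_p^b$ consider the two families
\[
(1,i,u;\,*\,;0),\quad 0\le i\le \tfrac J2,\qquad\text{and}\qquad
(u',i',1;0;\,*\,),\quad 0\le i'\le \tfrac p{2J},
\]
where $i,i',u,u'$ are integers, $1\le u,u'\le p/4$, and $*$ is arbitrary. They represent $\gtrsim K_0p^{\frac{d+1}2}$ and $\gtrsim p^{\frac{d+1}2}/K_0$ projective points, respectively. The dot product $u'+ii'+u$ of two vectors, one from each family, is never $0$ modulo $p$.

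Apply a random $g\in GL_{d+1}(\F_p)$ to the first family and its inverse transpose to the second. Each image is proportional to some $(1,z)$ with $\|z\|\ne0$ with probability $1-O(1/p)$. For some $g$ this happens for at least half of each family. Normalize these images as $(1,z)$, $z\in Z$, and $(1,-2x)$, $x\in X$. Let $E$ be the image of $Z$ under the involution $z\mapsto z/\|z\|$. For $x\in X$ and $y=z/\|z\|\in E$,
\[
\|x-y\|-\|x\|=\frac{1-2x\cdot z}{\|z\|}\ne0 .
\]
So $\Delta_x(E)$ omits the unit $\|x\|$. Deleting points of $E$, if necessary, ensures $K\le K_0$.

(iii) Let $W$ be totally isotropic of dimension $\frac{d-3}2$. In suitable coordinates the dot product on $W^\perp/W$ is a nonzero multiple of $B(x,y)=x_1y_3+x_2y_2+x_3y_1$. Consider the $\gtrsim p^{5/2}$ distinct points
\[
x=(u-u')^{-1}(1,i,u),\qquad 1\le i\le\sqrt p/2,\quad 1\le u'<u\le p/4 .
\]
With $e_3=(0,0,1)$ we have $x-e_3=(u-u')^{-1}(1,i,u')$. Hence $B(x,y-e_3)\ne0$ for any two such points, that is, $B(x,y)$ differs from the unit $x_1$. The preimage of these points in $W^\perp$ has size $\gtrsim p^{\frac{d+2}2}$. \qed

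\section{Proofs of Preliminary Results}\label{Sec:prelim}

\subsection{Surfaces and Rational Lines}
A \emph{form} is a nonzero homogeneous polynomial in $x_0,\dots,x_3$ over $\overline{\F}_p$. Points, lines and planes of $\PP^3$ are \emph{rational} if they are defined over $\F_p$. A sum over a rational line or plane runs over its rational points. For a line $\lambda$ with ideal $I_\lambda$, let $w_\lambda(G)$ be the largest $w$ with $G\in I_\lambda^w$. We use the derivation
\[
\DD=\sum_{i=0}^3x_i^p\frac{\partial}{\partial x_i}.
\]
It raises degrees by $p-1$, and it sends each linear form over $\F_p$ to its $p$-th power. Consequently it commutes with substitutions from $GL_4(\F_p)$, and it preserves $I_\lambda^w$ whenever $\lambda$ is rational. The following facts are standard in nature (compare \cite{Voloch}, \cite{Kollar}).

\begin{proposition}\label{Prop:forms}
Let $G$ be a form of degree $D$, and write $w_\lambda=w_\lambda(G)$. Let $\lambda$ range over rational lines.
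\begin{enumerate}
\item[(a)] For each $\lambda$, we have $\sum_{\omega\in\lambda}\mult_\omega G-D\le pw_\lambda$.
\item[(b)] If $G$ is squarefree, then $\sum_\lambda w_\lambda(w_\lambda-1)\le D^2$.
\item[(c)] If $G$ is squarefree and no irreducible factor $P$ of $G$ divides $\DD P$, then $\sum_\lambda w_\lambda^2\le D(D+p)$.
\item[(d)] If $G$ is irreducible, $D<p$ and $G\mid\DD G$, then $G$ defines a rational plane.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\lambda=\{x_2=x_3=0\}$ and write $G=\sum x_2^ax_3^bG_{ab}(x_0,x_1)$. Some $G_{ab}$ with $a+b=w_\lambda$ is nonzero. It has degree $D-w_\lambda$, and it vanishes to order at least $\mult_\omega G-w_\lambda$ at each of the $p+1$ points $\omega$.

(b), (c) We may assume $D\ge1$. For coprime forms $G,G'$ we have
\[
\sum_\lambda w_\lambda(G)w_\lambda(G')\le\deg G\,\deg G'.
\]
This is B\'ezout's theorem in a generic plane, which meets the rational lines in distinct points. For (b), every irreducible factor of $G$ has a nonzero partial derivative, since it is not a $p$-th power. So a generic directional derivative $G'$ of $G$ is coprime to $G$, and $w_\lambda(G')\ge w_\lambda-1$. For (c), the form $G'=\DD G$ is coprime to $G$ by the product rule, and $w_\lambda(G')\ge w_\lambda$.

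(d) Write $x^{(p)}=(x_0^p,\dots,x_3^p)$. Since $D<p$ and $\DD(x_i^p)=0$, Taylor's formula reads
\[
G(x+sx^{(p)})=\sum_{i\le D}\frac{s^i}{i!}\,\DD^iG(x).
\]
Every $\DD^iG$ is a multiple of $G$. So the surface $G=0$ contains the line through $x$ and $x^{(p)}$ for each of its nonrational points $x$. Choose $x$ on the surface and on no rational line, and call this line $\lambda_0$. Its Frobenius image $\lambda_0^{(p)}$ is a different line, which meets $\lambda_0$ at $x^{(p)}$. The two lines span a plane $\pi$.

For $y\in\lambda_0\setminus\{x\}$ we have $y^{(p)}\in\pi\setminus\lambda_0$. The lines joining $y$ to $y^{(p)}$ are therefore infinitely many distinct lines lying in both $\pi$ and the surface. Hence the surface is $\pi$. It is stable under Frobenius, so it is rational.
\end{proof}

\begin{proposition}\label{Prop:lines}
There are absolute constants $c_2,C_2>0$ such that the following holds for $p\ge32$. Let $g:\PP^3(\F_p)\to[-1,\infty)$ satisfy $\sum_\pi g\ge-p$ for every rational plane $\pi$, and suppose that $U:=\sum g^2\le c_2p^3$. Then at most $C_2U/p$ rational lines $\lambda$ satisfy $\sum_\lambda g\le-p/2$.
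\end{proposition}

\begin{proof}
Put $r=10^5$, $C_2=256r$ and $c_2=1/(20C_2)$, and suppose that the conclusion fails. A single such line forces $U\ge p/5$, by Cauchy--Schwarz. We may therefore choose a set $L$ of $n$ such lines with
\[
C_2U/p\le n\le2C_2U/p\le p^2/10 .
\]
Put $D=\lfloor n/(10p)\rfloor\le p/100$.

\emph{Step 1: many lines of $L$ lie on a surface of degree $D$.} The set $B=\{g\le-\frac14\}$ has $|B|\le16U\le np/(16r)$. Since $g\ge-1$, every line of $L$ has at least $(p-1)/3\ge p/4$ points in $B$. Call a point \emph{rich} if it lies on at least $r$ lines of $L$. The points of $B$ that are not rich account for at most $np/16$ incidences. So at least $n/2$ lines of $L$ contain at least $p/8$ rich points; call these lines \emph{good}. A good line meets at least $(r-1)p/8$ other lines of $L$. It follows that $D\ge20$ and $n\le20Dp$.

Select each line of $L$ independently with probability $\alpha=64D/(rp)\le1/r$. Fix a good line. Each of its rich points lies on some other selected line with probability at least $1-(1-\alpha)^{r-1}\ge\alpha r/4$. These events are independent, since they involve disjoint sets of lines. The expected number that occur is at least $2D$. By Chebyshev's inequality, more than $D$ occur with probability at least $1-2/D\ge0.9$. Also $\alpha n\le1280D^2/r$, so with probability at least $0.9$ we select at most $D^2/6$ lines.

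Hence there is a set of at most $D^2/6$ lines whose union contains more than $D$ points of each of at least $2n/5$ lines of $L$. Since $\binom{D+3}3>(D+1)D^2/6$, some form of degree $D$ vanishes on the selected lines, and therefore on these $2n/5$ lines.

By Proposition \ref{Prop:forms}(c),(d), the components of this surface other than rational planes contain at most $D(D+p)\le n/5$ rational lines. So at least $n/5$ lines of $L$ lie in a union of at most $D$ rational planes.

\emph{Step 2: separating the planes.} Consider any $k\ge1$ distinct rational planes, and let $m(\omega)$ be the number of them through $\omega$. Then $\sum_\omega m(m-1)=k(k-1)(p+1)$, so
\[
\sum_{\omega:\,m(\omega)\ge2}m(\omega)|g(\omega)|\le k\sqrt{2(p+1)U}\le kp^2/32 .
\]
Thus for one of the $k$ planes, the sum of $|g|$ over its intersection with the others is at most $p^2/32$. Place this plane last and repeat. In this way we order the planes from Step 1 as $\pi_1,\pi_2,\dots$ so that the disjoint sets $\pi_i'=\pi_i\setminus\bigcup_{j<i}\pi_j$ satisfy $\sum_{\pi_i\setminus\pi_i'}|g|\le p^2/32$.

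Let $g_i=g1_{\pi_i'}$, and let $a_i$ be its mean on $\pi_i$. The hypothesis on planes gives $a_i\ge-(p+p^2/32)/p^2\ge-\frac1{16}$.

\emph{Step 3: counting in each plane.} Let $n_i$ be the number of lines of $L$ contained in $\pi_i$ and in no earlier plane. Such a line $\lambda$ has at most $D$ points outside $\pi_i'$. Since $g\ge-1$,
\[
\sum_\lambda(g_i-a_i)\le-\frac p2+D+\frac{p+1}{16}\le-\frac p4 .
\]
A function $u$ of mean zero on a projective plane over $\F_p$ satisfies $\sum_\lambda(\sum_{\omega\in\lambda} u(\omega))^2=p\sum u^2$, where the outer sum is over all lines of the plane. Hence $n_ip^2/16\le p\sum_{\pi_i'}g^2$. Summing in $i$ gives $n/5\le16U/p\le16n/C_2$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:lift}}
For $1\le k\le\ell$, orthogonality of characters gives
\[
\nu_k(x,t)-\nu_{k-1}(x,t)=\sum_{s\in\Z_{p^k}^\times}\chi_k(-st)\,T_s(x),\qquad
T_s(x)=\Av_y1_E(y)\chi_k(s\|x-y\|).
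\]
Let $f_k$ be the function on $\Z_{p^k}^d$ obtained by averaging $1_E$ over fibers, so that $\Av f_k^2\le\delta$. Then $T_s$ is the normalized convolution of $f_k$ with $\chi_k(s\|\cdot\|)$. Each Fourier coefficient of this kernel is a product of $d$ normalized quadratic Gauss sums, and has modulus $p^{-kd/2}$. So $\Av|T_s|^2\le p^{-kd}\delta$. By Plancherel's identity in $t$,
\[
\Av_x\max_t|\nu_k-\nu_{k-1}|^2\le\Av_x\sum_{t\bmod p^k}|\nu_k-\nu_{k-1}|^2
=p^k\sum_s\Av|T_s|^2\le p^{-k(d-2)}\delta .
\]
This proves \eqref{eq:lift} if $\ell=1$. For $d\ge3$, sum the square roots over $k$ and use $(1-3^{-1/2})^{-2}<6$.

Now let $d$ be odd. The function $\nu_1(\cdot,0)-\delta$ is obtained from $f_1$ by the Fourier multiplier
\[
p^{-d}\,\mathfrak g^d\sum_{s\in\F_p^\times}\Big(\frac sp\Big)\chi_1\Big(-\frac{\|\xi\|}{4s}\Big),\qquad \mathfrak g=\sum_{a\in\F_p}\chi_1(a^2).
\]
Both $\mathfrak g$ and the sum over $s$ have modulus at most $\sqrt p$. So the multiplier has modulus at most $p^{(1-d)/2}$. \qed

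\subsection{Proof of Lemma \ref{Lem:slice}}
For each $\xi\ne0$ we claim that
\[
\Pr(\xi\in W^\perp)\le3p^{-j},\qquad\Pr(\xi\in W)\le3p^{1-j-e}.
\]
This is clear if $j=0$. Otherwise $d\ge4$. If $\xi\in S_t$, then by transitivity the two probabilities equal $|S_t\cap W^\perp|/|S_t|$ and $|S_t\cap W|/|S_t|$. The numerators are at most $2p^{j+e-1}$ and $p^j$, so the claim follows from \eqref{eq:size}.

For a real function $u$ and a subspace $Y$, let $u_Y(x)$ be the mean of $u$ on $x+Y$. This operation keeps exactly the frequencies in $Y^\perp$. Hence
\begin{equation}\label{eq:mix}
\Av_{x,W}(u_W-\Av u)^2\le3p^{-j}\,\Av u^2,\qquad
\Av_{x,W}(u_{W^\perp}-\Av u)^2\le3p^{1-j-e}\,\Av u^2 .
\end{equation}
We have $\mu_\Lambda=f_{W^\perp}(x)$, $\Av\sigma_\Lambda^2\le\Av(f_W-\delta)^2$ and $\Av f^2\le\delta$. The first two assertions now follow from \eqref{eq:mix} and Markov's inequality.

Fix $x\in X_k$, together with $k$ radii $t$ for which $A_tf(x)\le\delta/160$. The spherical mean $A_tf_\Lambda(x+W)$ is the mean of $f(x+z)$ over $z\in S_t\cap W^\perp$. By transitivity its expectation over $W$ is $A_tf(x)$, so it exceeds $\delta/40$ with probability at most $\frac14$. Therefore, with probability at least $\frac12$, it is at most $\delta/40$ for at least $k/2$ of the radii. In that case one of the following events occurs.
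\begin{itemize}
\item[$\mathcal I$:] the slice $\Lambda$ is not regular.
\item[$\mathcal R$:] the slice $\Lambda$ is regular, and $x+W$ is the center of at least $k/2$ spheres that are poor for $f_\Lambda$.
\end{itemize}

Now let $x$ be uniform in $\F_p^d$. Then $\Pr(\mathcal I)=\iota$, and $\Pr(\mathcal R)\le\rho$ by Markov's inequality. For fixed $W$, the event $\mathcal I$ depends only on $x+W^\perp$, and $\mathcal R$ depends only on $x+W$. Put $u=1_{X_k}$ and $\gamma=\Av u$. By Cauchy--Schwarz and \eqref{eq:mix},
\[
\frac\gamma2\le\Av[u_{W^\perp}1_{\mathcal I}]+\Av[u_W1_{\mathcal R}]
\le\gamma(\iota+\rho)+\sqrt{3p^{1-j-e}\gamma\iota}+\sqrt{3p^{-j}\gamma\rho}.
\]
If $\iota+\rho\le\frac14$, we absorb the first term on the right and square. \qed

\subsection{Proof of Lemma \ref{Lem:three}}
We may take $\mu=1$. Multiplying $Q$ by a scalar only permutes the radii. So we may assume that $V$ is the space of symmetric $2\times2$ matrices, with $Q=-\det$. Put $c_0=\min(c_2/2,1/72)$. The two square classes of radii behave differently, as is known from \cite{KP} and \cite{KLXY}. The first class needs only a second moment argument of the kind used in \cite{KLXY}.

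\emph{Nonsquare radii.} For nonsquare $t$ we have $|S_t|=p^2-p$. If $S_t$ contained a line $y+\F_pz$, then $Q(z)=0$ and $y\in z^\perp$. This is impossible, because $Q$ is the square of a linear form on $z^\perp$. Indeed, a change of basis reduces to the case where $z_{11}$ is the only nonzero entry of $z$, and then $y_{22}=0$ and $Q(y)=y_{12}^2$.

Such a sphere therefore meets each line in at most two points, and so meets each plane in at most $p+2$ points. In particular, two distinct spheres $S,S'$ with nonsquare radii share at most $p+2$ points. Put $u_S=1_S-1/p$. With respect to counting measure,
\[
\langle u_S,u_S\rangle\le p^2,\qquad\langle u_S,u_{S'}\rangle=|S\cap S'|-p+2\le4 .
\]
If $S$ is poor, then $\langle f-1,u_S\rangle\le-p^2/3$. Summing over the $n$ poor spheres of this class and applying Cauchy--Schwarz, we get
\[
n^2p^4/9\le p^3\sigma^2(np^2+4n^2).
\]
Since $\sigma^2\le p/72$, it follows that $n\le18p\sigma^2$.

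\emph{Square radii.} Write the rational points of $\PP^3$ as $[v:w]$ with $v,w\in\F_p^2$. Put $g=0$ on the line $v=0$. For $v\ne0$ the map $Y\mapsto Yv$ from $V$ to $\F_p^2$ is onto, and we put
\[
g([v:w])=\frac1p\sum_{Y\in V:\ Yv=w}f(Y)-1\ \ge-1 .
\]
For any $2\times2$ matrix $Z$ over $\F_p$, let $\lambda_Z$ be the line $\{[v:Zv]\}$.

Consider the sphere with center $X\in V$ and radius $t=b^2\ne0$. Put $Z=X+\left(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\right)$. For $Y\in V$ we have $\det(Y-Z)=b^2-Q(Y-X)$, and $Y-Z\ne0$. So $Y$ lies on the sphere exactly when $Y-Z$ has rank one. The sphere is thus the disjoint union of the $p+1$ lines $\{Y:Yv=Zv\}$, $[v]\in\PP^1(\F_p)$. Consequently
\[
\sum_{\lambda_Z}g=(p+1)(A_tf(X)-1),
\]
which is at most $-p/2$ if the sphere is poor. Distinct spheres give distinct lines $\lambda_Z$. It remains to check the hypotheses of Proposition \ref{Prop:lines}.

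The kernel of $Y\mapsto Yv$ is spanned by $\left(\begin{smallmatrix}v_2^2&-v_1v_2\\-v_1v_2&v_1^2\end{smallmatrix}\right)$. A nonzero linear functional on $V$ annihilates this matrix for at most two points $[v]$. Applying Plancherel's identity for each $[v]$ and summing, we obtain
\[
U=\sum g^2\le2p^2\sigma^2\le c_2p^3 .
\]
Let $\pi$ be a rational plane. If $\pi$ contains the line $v=0$, its other points are the $[v:w]$ with $v$ fixed and $w$ arbitrary, so $\sum_\pi g=0$. Otherwise $\pi$ has $p^2+p$ points with $v\ne0$. Since every line meets $\pi$,
\[
\sum_\pi g=\frac1p\sum_{Y\in V}f(Y)\,|\lambda_Y\cap\pi|-(p^2+p)\ge-p .
\]
By Proposition \ref{Prop:lines}, there are at most $2C_2p\sigma^2$ poor spheres with square radius. \qed

\subsection{Proof of Lemma \ref{Lem:two}}
Put $\varphi=\min(f/(2M\mu),1)$ and $\beta=\Av\varphi$. The inequality $\min(a,1)\ge a-a^2$ gives $\beta\ge1/(4M)$. On a poor circle the mean of $\varphi$ is at most $1/(40M)\le\beta/10$. By taking $c_1$ small, we may assume that $\beta^2p$ exceeds any given absolute constant. We will show that there are $\lesssim p/\beta^2$ poor circles.

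\emph{Step 1: from circles to lines.} Identify the plane with $R=\F_{p^2}$ or $R=\F_p\times\F_p$, so that $Q(y)=y\bar y$, where the bar is the nontrivial automorphism. Put $\tau=|R^\times|/(p-1)$. This equals $p+1$ or $p-1$ respectively, and it is the number of points on each circle.

Regard $R^2$ as $\F_p^4$. The \emph{fiber} over $y\in R$ is the set of the $\tau$ points $[yv:v]\in\PP^3(\F_p)$ with $v\in R^\times$. It lies on the rational line $\lambda_y=\{[u:v]:u=yv\}$. To the circle $\Gamma=a+S_t$ we attach the $\tau$ rational lines
\[
\{[u:v]:u=av+b\bar v\},\qquad b\bar b=t .
\]
The map $v\mapsto\bar v/v$ is a bijection from $R^\times/\F_p^\times$ to $S_1$. So each of these lines has exactly one point in the fiber over each $y\in\Gamma$. Distinct pairs $(a,b)$ give distinct lines.

The group $R^\times$ acts $\F_p$-linearly on $R^2$ by multiplication. Call a form $G$ \emph{symmetric} if each element of $R^\times$ multiplies it by a scalar. A symmetric form has the same multiplicity $m_G(y)$ at all points of the fiber over $y$.

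\emph{Step 2: an auxiliary form.} Let $s$ be a large integer. We ask for a form that vanishes to order at least $s(1-\varphi(y))$ on the fiber over each $y$. Since $(1-\varphi)^3\le1-\varphi$, this imposes at most
\[
\tfrac16s^3(1-\beta)p^2\tau+O_p(s^2)
\]
linear conditions. As $(1-\beta)p^2\tau<(1-\beta/3)^3(p+1)^3$, for $s$ large in terms of $p$ there is a solution of degree $\lfloor s(p+1)(1-\beta/3)\rfloor$. Multiply together its images under $R^\times$, and replace $s$ by $s|R^\times|$. We obtain a symmetric form $F$ with
\begin{equation}\label{eq:F}
m_F(y)\ge s(1-\varphi(y)),\qquad 0<\deg F\le s(p+1)(1-\beta/3).
\end{equation}

Up to a scalar, $F=F_1F_2\cdots$, where $F_i$ is the product of the distinct irreducible factors that occur in $F$ at least $i$ times. Each $F_i$ is squarefree and symmetric, and $F_{i+1}\mid F_i$. Let $D_0=100p/\beta\le p^{3/2}$. Let $F_*$ be the first $F_i$ of degree at most $D_0$; it may equal $1$.

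Split each $F_i$ of degree at most $D_0$ into two parts, according to whether an irreducible factor $P$ divides $\DD P$. Both parts are symmetric, because $\DD$ commutes with the action of $R^\times$. Thus $F$ is a product of squarefree symmetric forms $G$ of three types:
\begin{itemize}
\item[I.] $\deg G>D_0$;
\item[II.] no irreducible factor $P$ of $G$ divides $\DD P$;
\item[III.] $G\mid F_*$ and $G\mid\DD G$.
\end{itemize}

\emph{Step 3: heavy points and the excess.} Call $y\in R$ \emph{heavy} if $m_{F_*}(y)\ge p/2$, and \emph{light} otherwise. For heavy $y$, Proposition \ref{Prop:forms}(a) gives $w_{\lambda_y}(F_*)\ge\tau/2-D_0/p\ge p/4+1$. By Proposition \ref{Prop:forms}(b), the number $H$ of heavy points satisfies
\[
H\le16D_0^2/p^2\lesssim\beta^{-2}.
\]
In particular $H\le p/10$. Three distinct points lie on at most one circle. Hence the number of circles with more than $\beta p/100$ heavy points is
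\[
\lesssim H^3/(\beta p)^3\lesssim\beta^{-9}p^{-3}\le p/\beta^2 .
\]
Discard these circles. Let $\mathcal C$ be the set of remaining poor circles, and let $L$ be the set of the $\tau|\mathcal C|$ lines attached to them. It suffices to prove that $|L|\le400p^2/\beta^2$, so we may assume $|L|\ge p^2$.

Define the \emph{excess} of a symmetric form $G$ by
\[
\ex(G)=\Av_{\Gamma\in\mathcal C}\sum_{y\in\Gamma,\ y\text{ light}}m_G(y)-\deg G .
\]
The excess of a product is the sum of the excesses. By \eqref{eq:F}, and because $\beta p$ is large,
\begin{equation}\label{eq:lower}
\ex(F)\ge s\Big(\tau\Big(1-\frac\beta{10}\Big)-\frac{\beta p}{100}-(p+1)\Big(1-\frac\beta3\Big)\Big)
\ge\frac{\beta s(p+1)}5\ge\frac\beta5\deg F .
\end{equation}
We claim that every form $G$ of type I, II or III satisfies
\begin{equation}\label{eq:upper}
\ex(G)\le\Big(\frac\beta{10}+\frac{2p}{\sqrt{|L|}}\Big)D,\qquad D=\deg G .
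\end{equation}
Summing \eqref{eq:upper} over the factors of $F$ and comparing with \eqref{eq:lower} gives $\sqrt{|L|}\le20p/\beta$, as required. It remains to prove the claim.

\emph{Step 4: types I and II.} Write $w_\lambda=w_\lambda(G)$. Proposition \ref{Prop:forms}(a), applied to every line of $L$, gives
\[
\ex(G)\le p\,\Av_{\lambda\in L}w_\lambda .
\]
For type I, Proposition \ref{Prop:forms}(b) and Cauchy--Schwarz give $\Av_{\lambda\in L}w_\lambda\le1+D/\sqrt{|L|}$. Since $p<\beta D/100$, this proves \eqref{eq:upper}.

For type II we have $\sum w_\lambda^2\le D(D+p)$. If $D\ge p$, Cauchy--Schwarz gives $\Av_{\lambda\in L}w_\lambda\le2D/\sqrt{|L|}$. If $D<p$, then $w_\lambda\le w_\lambda^2$ gives $\Av_{\lambda\in L}w_\lambda\le2Dp/|L|\le2D/\sqrt{|L|}$. In both cases \eqref{eq:upper} follows.

\emph{Step 5: type III.} Here we show that the multiplicities are too rigid to favor any circle. Write $m=m_G$, so that $m<p/2$ at light points. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that a nonzero polynomial of degree $D$ in four variables has total multiplicity at most $Dp^3$ on $\F_p^4$. Counting the vectors $(yv,v)$ with $v\in R^\times$, we get
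\begin{equation}\label{eq:SZ}
\sum_{y\in R}m(y)\le\frac{Dp^3}{(p-1)^2}\le D(p+3).
\end{equation}

Write $\DD G=hG$, where $h$ is zero or a form of degree $p-1$. By Euler's identity,
\[
\sum_i(x_i^p-x_i)\frac{\partial G}{\partial x_i}=(h-D)G .
\]
Substitute $x=x^0+z$ with $x^0\in\F_p^4$, so that $x_i^p-x_i=z_i^p-z_i$. Comparing the terms of lowest degree in $z$ gives $\mult_{x^0}G=D-h(x^0)$ in $\overline\F_p$. In particular,
\begin{equation}\label{eq:cong}
m(y)=D-h(y,1)\quad\text{in }\overline\F_p .
\end{equation}

Since $G$ is symmetric and $\DD$ commutes with the action, $h$ is invariant under $R^\times$. The two homomorphisms $\theta\mapsto\theta_1,\theta_2$ from $R$ to $\overline\F_p$ give coordinates $u_1,v_1,u_2,v_2$ over $\overline\F_p$, in which $\theta$ multiplies $(u_i,v_i)$ by $\theta_i$. Suppose that a monomial of $h$ has degree $k_i$ in $(u_i,v_i)$. Then
\begin{equation}\label{eq:weights}
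k_1+k_2=p-1,\qquad\theta_1^{k_1}\theta_2^{k_2}=1\quad\text{for all }\theta\in R^\times .
\end{equation}

Suppose first that $R=\F_{p^2}$. Then \eqref{eq:weights} requires $p^2-1$ to divide $k_1+pk_2$. This is impossible, since $0<k_1+pk_2\le p(p-1)$. So $h=0$, and $m$ is constant modulo $p$ by \eqref{eq:cong}. At every light point $m$ therefore takes its minimum value, which is at most $D(p+3)/p^2$ by \eqref{eq:SZ}. Hence
\[
\ex(G)\le\frac{(p+1)(p+3)}{p^2}D-D\le\frac{5D}p\le\frac{\beta D}{10}.
\]

Now suppose that $R=\F_p\times\F_p$. Then \eqref{eq:weights} forces $k_1=0$ or $k_2=0$. By \eqref{eq:cong}, the reduction of $m(y_1,y_2)$ modulo $p$ is a function of $y_1$ plus a function of $y_2$. At least $(0.9p)^2$ points share neither coordinate with any heavy point. By \eqref{eq:SZ}, one of them, say $z$, has $m(z)\le2D/p$. Define
\[
\widetilde m(y)=m(y_1,z_2)+m(z_1,y_2)-m(z).
\]
The three points on the right are light, so $-2D/p\le\widetilde m<p$. Since $\widetilde m\equiv m\pmod p$ and $m\ge0$, we have $\widetilde m\le m$ everywhere. If $y$ is light, then $m(y)+m(z)$ and $m(y_1,z_2)+m(z_1,y_2)$ are congruent integers in $[0,p)$, so $\widetilde m(y)=m(y)$.

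Let $\Gamma\in\mathcal C$ be the circle $(y_1-a_1)(y_2-a_2)=t$. The set $\Gamma\cup\{a\}$ projects bijectively onto each coordinate. By the additive form of $\widetilde m$ and \eqref{eq:SZ},
\[
\sum_{y\in\Gamma\cup\{a\}}\widetilde m(y)=\frac1p\sum_{y\in R}\widetilde m(y)\le D+\frac{3D}p .
\]
Removing $a$ and the heavy points of $\Gamma$ increases the left side by at most $(1+\beta p/100)\cdot2D/p$. Therefore
\[
\ex(G)\le\frac{5D}p+\frac{\beta D}{50}\le\frac{\beta D}{10}.
\]
This proves \eqref{eq:upper} in all cases, and with it the lemma. \qed

\end{document}
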